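\documentclass[12pt,a4paper]{amsart}
\usepackage[marginratio=1:1]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathfrak C}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Ua}{{\mathcal U}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Goo}{{G^*}^{00}_{\Delta,M}}
\newcommand{\Gooo}{{G^*}^{000}_{\Delta,M}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\SL}{SL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ques}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
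\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{The structure of the universal definable ambit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a group $G$ definable in a structure $M$, Krupi\'nski proved that the universal definable $G$-ambit is $G^*/\bar F$, where $\bar F$ is the finest $M$-type-definable equivalence relation containing the transitive closure $F$ of an explicit relation $F_0$. When $M$ and the language are countable, we compute these relations on every minimal subflow of the space of types: $F$ is the coset relation of ${G^*}^{000}_M$, $\bar F$ is the coset relation of ${G^*}^{00}_M$, and the number of $F_0$-steps is comparable with a word metric. We also decompose the whole ambit into sets of $M$-points of quotients of $G^*$ by type-definable subgroups, describe all its maximal subgroups, and show that its Ellis group is $G^*/{G^*}^{00}_M$. For these last results it suffices that $M$ and the language have size less than the continuum, or that $M$ is $\omega_1$-saturated; both conditions are sharp. No assumption is made on the theory, and everything holds locally, for $\Delta$-definable flows. Finally, we show that away from the minimal subflows the local relation $F_0$ can be an arbitrary analytic graph, and we answer all three of Krupi\'nski's questions about $F_0$, $F$ and $\bar F$.
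\end{abstract}

\maketitle

\section{Introduction}

Since the work of Newelski \cite{Ne2}, flows of types have been used to carry ideas of stable group theory to unstable theories. The category of definable flows was introduced by Gismatullin, Penazzi and Pillay \cite{GiPePi}, who assumed definability of types, and Krupi\'nski \cite{Kr} developed it without that assumption. In this paper, we sharpen his description of the universal object of this category.

Let $G$ be a group $\emptyset$-definable in a structure $M$, and let $G^*$ be its interpretation in a monster model. A {\em $G$-flow} is a non-empty compact Hausdorff space with an action of $G$ by homeomorphisms, and a {\em $G$-ambit} is a flow with a chosen point having dense orbit. A flow $Z$ is {\em definable} if, for each $z\in Z$, the preimages under $g\mapsto gz$ of any two disjoint closed sets are separated by a definable subset of $G$. Allowing only $\Delta$-definable separating sets, for a suitable set $\Delta$ of formulas, gives the {\em $\Delta$-definable} flows.

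The main theorem of \cite{Kr} (Theorem 3.8 there) says that the universal $\Delta$-definable $G$-ambit is $\Ua=G^*/\bar F$. One starts with a relation $F_0$ which identifies the various coheir products of two given types, takes its transitive closure $F$, and lets $\bar F$ be the finest $M$-type-definable equivalence relation containing $F$. The theorem does not tell us what these two closure operations do. Question 3.9 of \cite{Kr} asks whether $F_0$ is type-definable, whether it generates $F$ in finitely many steps, and whether $F=\bar F$. The same paper constructs an epimorphism $\theta$ from the Ellis group of $\Ua$ onto $G^*/\Goo$. Using \cite{ChSi}, it shows that, in the definable context, $\theta$ is injective for definably amenable NIP groups. Problem 4.11 there asks when an analogous map onto $G^*/\Gooo$ exists.

The closest later work is that of Hrushovski, Krupi\'nski and Pillay \cite{HrKrPi}. For $\omega_1$-saturated $M$, they proved that definable flows are weakly almost periodic, that $\Ua$ is the Gelfand space of the algebra of stable functions, and that the universal minimal definable flow is $G^*/{G^*}^{00}_M$. They deduced a negative answer to Problem 4.11(1), and by \cite[Remark 4.12]{Kr} this also shows that $F\ne\bar F$ is possible. These results do not cover countable models, whose metrizable ambits were a motivation for \cite{Kr}. More recently, Hoffmann and Krupi\'nski \cite{HoKr} identified the Ellis group of any tame, hereditarily amenable flow with a Bohr compactification.

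We assume neither tameness nor amenability. We say that {\em condition $(\dagger)$ holds} if at least one of the following is true.
\begin{enumerate}
\item[$(\dagger_1)$] On each countable subset of $G$, the $\Delta$-definable sets have fewer than $2^{\aleph_0}$ traces. This is the case whenever $|M|+|\Delta|<2^{\aleph_0}$.
\item[$(\dagger_2)$] $M$ is $\omega_1$-saturated.
\end{enumerate}

In Section \ref{section: structure}, we show that under $(\dagger)$ the ambit $\Ua$ is built from type-definable subgroups (Theorem \ref{theorem: structure}). It is a disjoint union of spaces $(G/H)(M)$, and each of its maximal subgroups has the form $(N/H)(M)$, where $H\leq G^*$ is $\Delta$-type-definable and $N$ is its normalizer. The model for this result is Newelski's description of the maximal subgroups of $S_G(M)$ in stable theories \cite{Ne3}; for related results on stabilizers of idempotent types and measures, see \cite{ChGaKr}. The dynamical property behind it is the local equicontinuity of Glasner and Weiss \cite{GlWe}.

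In Section \ref{section: components}, we prove our main result (Theorem \ref{theorem: main}). If $M$ and $\Delta$ are countable, and the $\Delta$-types of $\alpha,\beta\in G^*$ lie in the same minimal subflow, then
$$F(\alpha,\beta)\iff \alpha\beta^{-1}\in\Gooo,\qquad \bar F(\alpha,\beta)\iff\alpha\beta^{-1}\in\Goo .$$
Moreover, the number of $F_0$-steps between the two types is, up to absolute constants, the word length of $\alpha\beta^{-1}$ in the canonical generators of $\Gooo$. So on a minimal subflow, the second and third parts of Question 3.9 have positive answers exactly when the two components coincide. The formula for $\bar F$ needs only $(\dagger)$. Under $(\dagger)$ we also get that $\theta$ is always an isomorphism, and that the map of Problem 4.11 is well-defined if and only if $\Gooo=\Goo$.

In Section \ref{section: limits}, we show that restrictions of this kind are necessary. The results proved under $(\dagger)$ fail over an $\omega$-saturated model of size $2^{\aleph_0}$ in a finite language. The displayed equivalences fail for types from different minimal subflows. In fact, every analytic graph is a retract of the graph given by $F_0$, for some countable $M$ and $\Delta$ (Theorem \ref{theorem: universality}). Hence $F$ may be non-Borel, and no countable ordinal bounds the number of closure operations needed to get from $F$ to $\bar F$.

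\section{Preliminaries}\label{section: preliminaries}

We work in the setting of \cite[Sections 2 and 3]{Kr}. Let $\C\succ M$ be a monster model, and write $D^*$ for the interpretation in $\C$ of a set $D$ definable in $M$. We fix a set $\Delta$ of formulas of the form $\psi(y\cdot x\cdot z;\bar t)$, with object variable $x$, which contains $G(y\cdot x\cdot z)$. If $\Delta$ contains all such formulas, we are in the {\em definable context}. A {\em $\Delta$-formula over $A$} is a Boolean combination of instances of members of $\Delta$ with parameters from the definable closure of $A$.

Let $\B$ be the Boolean algebra of subsets of $G$ defined by $\Delta$-formulas over $M$. It is closed under left and right translations. Its Stone space $S:=S_{G,\Delta}(M)$ is a $G$-ambit with distinguished point $s_0:=\tp_\Delta(e/M)$. We write $a\equiv_\Delta b$ for $\tp_\Delta(a/M)=\tp_\Delta(b/M)$, and we omit the index $\Delta$ from the relations defined next.

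\begin{dfn}[\cite{Kr}]
For $\alpha,\beta\in G^*$, $F_0(\alpha,\beta)$ means that $\alpha=ab$ and $\beta=a'b'$ for some $a\equiv_\Delta a'$ and $b\equiv_\Delta b'$ such that $\tp_\Delta(a/M,b)$ and $\tp_\Delta(a'/M,b')$ are finitely satisfiable in $M$. The transitive closure of $F_0$ is $F$, and the finest $M$-type-definable equivalence relation containing $F$ is $\bar F$.
\end{dfn}

Put $\Ua:=G^*/\bar F$, with the logic topology, and let $[a]$ denote the class of $a$. The smallest bounded index subgroup of $G^*$ which is $\Delta$-type-definable over $M$ is denoted by $\Goo$. The normal subgroup generated by all $a^{-1}b$ with $a\equiv_\Delta b$ is denoted by $\Gooo$ (see \cite[Remark 4.8]{Kr}). In the definable context, these are the usual components ${G^*}^{00}_M$ and ${G^*}^{000}_M$. We will use the following results of \cite{Kr}.

\begin{fct}\label{fact: Kr}
i) (Theorem 3.8, Proposition 3.5.) $(G,\Ua,[e])$ is the universal $\Delta$-definable $G$-ambit. It has a semigroup operation $*$ which is continuous in the left coordinate and extends the action of $G$. If $\tp_\Delta(a/M,b)$ is finitely satisfiable in $M$, then $[a]*[b]=[ab]$.\\
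ii) (Proposition 4.2, Remark 4.6.) $\Goo$ is normal in $G^*$, and it is the smallest $M$-type-definable subgroup containing all $a^{-1}b$ with $a\equiv_\Delta b$.\\
iii) (Proposition 4.10.) The formula $\hat\theta([a])=a\Goo$ defines a continuous semigroup epimorphism $\hat\theta\colon\Ua\to G^*/\Goo$.\\
iv) (Section 5.) Let $\M$ be a minimal left ideal, i.e. a minimal subflow, of $\Ua$, and let $u\in\M$ be an idempotent. The $\tau$-topology on the Ellis group $u\M$ is coarser than the inherited one, and $\theta:=\hat\theta|_{u\M}$ is $\tau$-continuous. The map $\theta$ factors through $u\M/H(u\M)$, the $\Delta$-definable generalized Bohr compactification of $G$.
\end{fct}

Let
$$P:=\{kab^{-1}k^{-1}: a,b,k\in G^*,\ a\equiv_\Delta b\}.$$
This set is symmetric, contains $e$, and is type-definable over $M$. It generates $\Gooo$, because $ab^{-1}$ is conjugate to $b^{-1}a$. Let $\|c\|$ be the least $n$ with $c\in P^n$, and put $\|c\|=\infty$ for $c\notin\Gooo$.

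We need two more results from the literature: a special case of a theorem of Newelski \cite[Theorem 3.1]{Ne1}, and Grothendieck's double limit criterion \cite{Gr}.

\begin{fct}\label{fact: Newelski}
If a type-definable group is generated by a type-definable subset, then it is generated by that subset in finitely many steps.
\end{fct}

\begin{fct}\label{fact: Grothendieck}
Let $\phi\in\ell^\infty(G)$. Suppose that $\lim_i\lim_j\phi(a_ib_j)=\lim_j\lim_i\phi(a_ib_j)$ for all sequences $(a_i)$, $(b_j)$ in $G$ for which both sides exist. Then the set of right translates $g\mapsto\phi(gh)$, $h\in G$, is relatively weakly compact in $\ell^\infty(G)$.
\end{fct}

The semigroup $\beta G$ of ultrafilters on $G$ acts on every $G$-flow by $\sigma z:=\lim_{g\to\sigma}gz$, and flow homomorphisms commute with this action. Say that $\sigma\in\beta G$ {\em approximates $a$ over $b$} if $\{g\in G:\ \models\varphi(g)\}\in\sigma$ for all $\varphi\in\tp_\Delta(a/M,b)$. Such a $\sigma$ exists if and only if $\tp_\Delta(a/M,b)$ is finitely satisfiable in $M$. Conversely, given $\sigma$ and $b$, compactness yields an $a$ which $\sigma$ approximates over $b$. For $D\in\B$, both $x\in D^*$ and $xb\in D^*$ are $\Delta$-formulas over $M,b$. So if $\sigma$ approximates $a$ over $b$, then
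\begin{equation}\label{eq: approx}
\tp_\Delta(a/M)=\sigma s_0\quad\mbox{and}\quad\tp_\Delta(ab/M)=\sigma\tp_\Delta(b/M).
\end{equation}

\begin{dfn}
For $p,q\in S$, write $p\mathrel{R}q$ if $F_0(\alpha,\beta)$ holds for some $\alpha\models p$ and $\beta\models q$. Let $d(p,q)\in\N\cup\{\infty\}$ be the distance from $p$ to $q$ in the graph $R$.
\end{dfn}

Taking $a=a'=e$, we see that $F_0$ contains $\equiv_\Delta$. Therefore, $F$ is the pullback to $G^*$ of the transitive closure of $R$, and $\bar F$ is the pullback of the finest closed equivalence relation on $S$ containing $R$. We denote the latter relation by $E$.

\begin{rem}\label{remark: R}
i) $p\mathrel{R}q$ if and only if $p=\sigma r$ and $q=\sigma'r$ for some $r\in S$ and $\sigma,\sigma'\in\beta G$ with $\sigma s_0=\sigma's_0$.\\
ii) If $p\mathrel{R}q$ and $\rho\in\beta G$, then $\rho p\mathrel{R}\rho q$.\\
iii) If $\alpha\models p$ and $\beta\models q$, then $\|\alpha\beta^{-1}\|\leq 2d(p,q)+1$.
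\end{rem}

\begin{proof}
Item (i) is immediate from (\ref{eq: approx}). For (ii), replace $\sigma,\sigma'$ in (i) by $\rho\sigma,\rho\sigma'$.

For (iii), note that by (i) and (\ref{eq: approx}), two $R$-related types have realizations $ab$ and $a'b$ with the same $b$ and with $a\equiv_\Delta a'$. Then $(ab)(a'b)^{-1}\in P$. Also, $c{c'}^{-1}\in P$ whenever $c,c'$ realize the same type in $S$. So a path of length $n$ from $p$ to $q$ expresses $\alpha\beta^{-1}$ as a product of $n$ factors of the first kind and $n+1$ factors of the second kind.
\end{proof}

Now, let $Z$ be a $\Delta$-definable flow and $z\in Z$. By \cite[Section 2]{Kr}, there is a unique flow homomorphism $S\to Z$ sending $s_0$ to $z$. For $a\in G^*$, let $a\bullet z$ be the image of $\tp_\Delta(a/M)$ under this homomorphism. Thus $G^*\bullet z=\cl(Gz)$, and for $Z=\Ua$ we have $a\bullet z=[a]*z$. By (\ref{eq: approx}),
\begin{equation}\label{eq: coheir}
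(ab)\bullet z=a\bullet(b\bullet z)\quad\mbox{if $\tp_\Delta(a/M,b)$ is finitely satisfiable in $M$.}
\end{equation}
In general, $\bullet$ is not an action of $G^*$.

\section{Structure of the universal $\Delta$-definable $G$-ambit}\label{section: structure}

Throughout this section, $Z$ is a $\Delta$-definable $G$-flow. For $z\in Z$, put
$$H_z:=\{a\in G^*: a\bullet z=z\},\qquad L_z:=\{y\in Z:\cl(Gy)=\cl(Gz)\}.$$
The sets $L_z$ partition $Z$. For $Z=\Ua$, they are the classes of elements generating the same left ideal.

Our first goal is to remove the finite satisfiability assumption from (\ref{eq: coheir}) when $b\bullet z\in L_z$. We start by excluding a binary tree. The second half of the next proof is a local version of the theorem from \cite{HrKrPi} that definable flows over $\omega_1$-saturated models are weakly almost periodic.

\begin{lem}\label{lemma: no tree}
Assume $(\dagger)$. Let $y\in Z$, and let $f\colon Z\to[0,1]$ be continuous. Then there are no elements $g_\eta,h_\eta\in G$, $\eta\in 2^{<\omega}$, such that $f(g_{\eta|n}h_\eta y)=\eta(n)$ for all $\eta$ and all $n<|\eta|$.
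\end{lem}

\begin{proof}
Suppose there are such elements. For $\xi\in2^\omega$, let $y_\xi$ be a cluster point of the sequence $(h_{\xi|m}y)_m$, and put $\phi_\xi(g):=f(gy_\xi)$. Then $\phi_\xi(g_{\xi|n})=\xi(n)$ for all $n$. So if $\eta$ is the longest common initial segment of distinct $\xi$ and $\xi'$, then
\begin{equation}\label{eq: separated}
\{\phi_\xi(g_\eta),\phi_{\xi'}(g_\eta)\}=\{0,1\}.
\end{equation}
Since $Z$ is $\Delta$-definable, some $D_\xi\in\B$ contains $\phi_\xi^{-1}(1)$ and misses $\phi_\xi^{-1}(0)$. By (\ref{eq: separated}), the sets $D_\xi$ have pairwise distinct traces on the countable set $\{g_\eta:\eta\in2^{<\omega}\}$. Hence $(\dagger_1)$ fails, and so $M$ is $\omega_1$-saturated.

We claim that $\phi(g):=f(gy)$ satisfies the hypothesis of Fact \ref{fact: Grothendieck}. If not, then, replacing $f$ by $1-f$ in this paragraph if necessary, we find sequences in $G$ and reals with
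$$\lim_i\lim_j\phi(a_ib_j)<r_1<r_2<r_3<\lim_j\lim_i\phi(a_ib_j).$$
After deleting finitely many $b_j$, we have $\lim_i\phi(a_ib_j)>r_3$ for all $j$. Let $w$ be a cluster point of $(b_jy)_j$, so that $f(a_iw)=\lim_j\phi(a_ib_j)$. Choose $C,D\in\B$ with
\begin{gather*}
\{g:f(gw)\leq r_1\}\subseteq C\subseteq\{g:f(gw)<r_2\},\\
\{g:\phi(g)\geq r_3\}\subseteq D\subseteq\{g:\phi(g)>r_2\}.
\end{gather*}
Any finitely many of the conditions $x\in C$ and $xb_j\in D$, $j<\omega$, are satisfied by $a_i$ for large $i$. By saturation, some $g\in G$ satisfies all of them. Then $f(gb_jy)>r_2$ for all $j$, so $f(gw)\geq r_2$. This contradicts $g\in C$ and proves the claim.

Let $K\subseteq\ell^\infty(G)$ be the weak closure of the countable set of functions $g\mapsto\phi(gh_\eta)$. By Fact \ref{fact: Grothendieck}, $K$ is weakly compact. So it is closed in the topology of pointwise convergence, and therefore contains every $\phi_\xi$. On the other hand, $K$ lies in the closed linear span of a countable set, so it is separable in norm. This contradicts (\ref{eq: separated}).
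\end{proof}

In dynamical terms, the next proposition says that $Z$ is locally equicontinuous. The idea of deriving such a property from a separability condition goes back to Veech \cite{Ve} and to the theory of hereditarily non-sensitive systems of Glasner and Megrelishvili \cite{GlMe}.

\begin{prop}\label{proposition: associativity}
Assume $(\dagger)$. If $z\in Z$, $b\in G^*$ and $b\bullet z\in L_z$, then $(ab)\bullet z=a\bullet(b\bullet z)$ for every $a\in G^*$.
\end{prop}

\begin{proof}
Put $y:=b\bullet z$ and $Y:=\cl(Gy)=\cl(Gz)$. Suppose that $y_0:=(ab)\bullet z$ and $y_1:=a\bullet y$ are distinct. Choose open sets $V_0\ni y_0$ and $V_1\ni y_1$, and a continuous $f\colon Z\to[0,1]$ equal to $0$ on $V_0$ and to $1$ on $V_1$. Take a net $(a_i,b_i)$ in $G\times G$ whose types converge to $\tp(a,b/M)$. Then
$$b_iz\to y,\qquad a_ib_iz\to y_0,\qquad a_iy\to y_1.$$

Consider a non-empty, relatively open $O\subseteq Y$, and pick $k\in G$ with $ky\in O$. For large $i$, we have $kb_iz\in O$, and $a_ik^{-1}$ maps $kb_iz$ into $V_0$ and $ky$ into $V_1$. So some translate of $O$ meets both $V_0$ and $V_1$.

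Starting from $O_\emptyset:=Y$, we can therefore choose $g_\eta\in G$ recursively so that both sets $O_{\eta^\frown j}:=O_\eta\cap g_\eta^{-1}V_j$, $j=0,1$, are non-empty. Pick $h_\eta\in G$ with $h_\eta y\in O_\eta$. These elements contradict Lemma \ref{lemma: no tree}.
\end{proof}

\begin{dfn}
Let $H\leq G^*$ be type-definable over $M$, and let $N$ be its normalizer in $G^*$. By $(G/H)(M)$ we denote the set of cosets $bH$, $b\in G^*$, which are invariant under $\aut(\C/M)$. Its topology has as a basis the sets $\{bH:bH\subseteq D^*\}$, for $D\subseteq G$ definable in $M$. The invariant cosets with $b\in N$ form a subgroup of $N/H$, denoted by $(N/H)(M)$.
\end{dfn}

\begin{thm}\label{theorem: structure}
Assume $(\dagger)$. For every point $z$ of a $\Delta$-definable flow:
\begin{enumerate}
\item $H_z$ is a subgroup of $G^*$ which is $\Delta$-type-definable over $M$;
\item $bH_z\mapsto b\bullet z$ is a $G$-equivariant homeomorphism from $(G/H_z)(M)$ onto $L_z$.
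\end{enumerate}
In particular, $\Ua$ is a disjoint union of subspaces of the form $(G/H)(M)$. Moreover, for every idempotent $u\in\Ua$:
\begin{enumerate}
\setcounter{enumi}{2}
\item if $[\alpha],[\beta]\in L_u$, then $\bar F(\alpha,\beta)$ holds if and only if $\alpha H_u=\beta H_u$;
\item the map from (2) restricts to an isomorphism from $(N_u/H_u)(M)$ onto the maximal subgroup of $\Ua$ with identity $u$, where $N_u$ is the normalizer of $H_u$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The set $H_z$ contains $e$ and is the preimage of a closed subset of $S$. By Proposition \ref{proposition: associativity},
\begin{equation}\label{eq: right invariance}
(ab)\bullet z=a\bullet z\quad\mbox{for all $a\in G^*$ and $b\in H_z$.}
\end{equation}
Taking $a\in H_z$ gives closure under products, and taking $a=b^{-1}$ gives closure under inverses.

(2) The map is well-defined by (\ref{eq: right invariance}), and it is clearly equivariant. Suppose that $y=b\bullet z\in L_z$. If $c\bullet z=y$, then two applications of Proposition \ref{proposition: associativity} give
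$$(b^{-1}c)\bullet z=b^{-1}\bullet y=(b^{-1}b)\bullet z=z.$$
Together with (\ref{eq: right invariance}), this shows that
\begin{equation}\label{eq: fiber}
\{c\in G^*:c\bullet z=y\}=bH_z.
\end{equation}
The left side is invariant over $M$. So each point of $L_z$ is the image of exactly one coset, and this coset belongs to $(G/H_z)(M)$.

Conversely, let $bH_z$ be invariant over $M$. Choose $c\equiv_Mb$ with $\tp(c/M,b)$ finitely satisfiable in $M$. Then $c^{-1}b\in H_z$, so (\ref{eq: coheir}) gives $z=(c^{-1}b)\bullet z=c^{-1}\bullet(b\bullet z)$. Hence $z$ lies in the orbit closure of $b\bullet z$, and so $b\bullet z\in L_z$.

To compare the topologies, consider the continuous surjection $h\colon S_G(M)\to\cl(Gz)$ given by $h(\tp(c/M))=c\bullet z$. By compactness, the sets $\{y:h^{-1}(y)\subseteq O\}$, for clopen $O\subseteq S_G(M)$, form a basis of $\cl(Gz)$. By (\ref{eq: fiber}), their traces on $L_z$ are the images of the basic open subsets of $(G/H_z)(M)$.

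(3) We have $L_u\subseteq\Ua*u$ and $u*u=u$, so $\alpha\bullet u=[\alpha]*u=[\alpha]$. Likewise, $\beta\bullet u=[\beta]$. Now apply (\ref{eq: fiber}).

(4) Write $H:=H_u$. For $y=b\bullet u\in L_u$, Proposition \ref{proposition: associativity} and (\ref{eq: fiber}) show that $a\bullet y=y$ if and only if $ab\in bH$. Thus,
\begin{equation}\label{eq: conjugate}
H_y=bHb^{-1}.
\end{equation}
Choose $c$ with $[c]=u$. As $u$ is an idempotent, $c\in H$. Let $bH\in(N_u/H)(M)$ and $y:=b\bullet u$. By (\ref{eq: conjugate}), $c\in H_y$, that is, $u*y=y$. Hence, for every $a\in G^*$,
$$(a\bullet u)*(b\bullet u)=[a]*u*y=a\bullet y=(ab)\bullet u.$$
So our map embeds $(N_u/H)(M)$ as a subgroup of $\Ua$ with identity $u$.

Finally, let $y$ belong to any subgroup with identity $u$, and let $y'$ be its inverse. From $y=y*u$ and $u=y'*y$ we get $y\in L_u$, so $y=b\bullet u$ for some $bH\in(G/H)(M)$. By associativity, $H_x\subseteq H_{x*x'}$ for all $x,x'\in\Ua$. Since $y=u*y$ and $u=y*y'$, we get $H_y=H$. By (\ref{eq: conjugate}), $b\in N_u$.
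\end{proof}

\section{Connected components and the relations $F$ and $\bar F$}\label{section: components}

We first apply Section \ref{section: structure} to minimal flows. For $\omega_1$-saturated $M$ in the definable context, the next theorem is essentially due to Hrushovski, Krupi\'nski and Pillay \cite{HrKrPi}. The case of interest here is $(\dagger_1)$.

\begin{thm}\label{theorem: Ellis group}
Assume $(\dagger)$. Then every minimal $\Delta$-definable flow is a homomorphic image of $G^*/\Goo$. For each minimal left ideal $\M$ of $\Ua$ and idempotent $u\in\M$, we have $\M=u\M$, the $\tau$-topology is the inherited topology, and $\theta\colon u\M\to G^*/\Goo$ is an isomorphism of topological groups.
\end{thm}

\begin{proof}
Let $Z$ be a minimal $\Delta$-definable flow and $z\in Z$. Then $L_z=Z$, so, by (\ref{eq: fiber}), the fibers of the surjection $a\mapsto a\bullet z$ are the left cosets of $H_z$. Thus $H_z$ has index at most $|S|$. By Theorem \ref{theorem: structure}(1), it contains $\Goo$. Therefore, $a\Goo\mapsto a\bullet z$ is a well-defined flow epimorphism onto $Z$.

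Take $Z=\M$ and $z=u$. Since $\hat\theta(u)$ is the identity, $\hat\theta(a\bullet u)=\hat\theta([a])=a\Goo$. So the above epimorphism is injective, with inverse $\hat\theta|_\M$. Hence $\hat\theta|_\M$ is both a homeomorphism and a semigroup isomorphism. In particular, $\M$ is a group, so $\M=u\M$. The two topologies agree by Fact \ref{fact: Kr}(iv).
\end{proof}

Item (iii) below solves \cite[Problem 4.11(2)]{Kr} for all models satisfying $(\dagger)$.

\begin{cor}\label{corollary: problem}
Assume $(\dagger)$.\\
i) Every $\Delta$-definable flow carries an invariant Borel probability measure.\\
ii) The $\Delta$-definable generalized Bohr compactification of $G$ is $G^*/\Goo$.\\
iii) The map $\hat f\colon\Ua\to G^*/\Gooo$ given by $\hat f([a])=a\Gooo$ is well-defined if and only if $\Gooo=\Goo$.
\end{cor}

\begin{proof}
For (i), push the Haar measure of $G^*/\Goo$ forward to a minimal subflow. Item (ii) follows from Theorem \ref{theorem: Ellis group} and Fact \ref{fact: Kr}(iv).

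In (iii), if the components coincide, then $\hat f=\hat\theta$. Conversely, if $\hat f$ is well-defined, it is a homomorphism by Fact \ref{fact: Kr}(i). For $a\in\Goo$ and $u$ as in Theorem \ref{theorem: Ellis group}, we have $[a]*u=u$. So $\hat f([a])$ is the identity, that is, $a\in\Gooo$.
\end{proof}

Now, we turn to the relation $F$. It need not be closed, so we have to construct actual paths in the graph $R$. The edges are supplied by the next lemma. Its special case $g_j=g'_j$ says that every regionally proximal pair in a minimal subflow of $S$ is an edge. The proof adapts the classical Baire category argument showing that, in a metrizable flow, the prolongation of a generic point equals its orbit closure.

\begin{lem}\label{lemma: Baire}
Assume that $\B$ is countable, and let $X$ be a minimal subflow of $S$. Let $\V$ be an ultrafilter on a set $J$, and let $g_j,g_j'\in G$ and $x_j,x'_j\in X$, $j\in J$, satisfy
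$$\lim_\V g_js_0=\lim_\V g'_js_0\quad\mbox{and}\quad\lim_\V x_j=\lim_\V x'_j.$$
Then $p:=\lim_\V g_jx_j$ and $p':=\lim_\V g'_jx'_j$ are $R$-related.
\end{lem}

\begin{proof}
We view types as ultrafilters of $\B$. For $C,D\in\B$, the set
$$W_{C,D}:=\{x\in X: D\in gx\mbox{ for some }g\in C\}$$
is open in $X$, so its boundary in $X$ is nowhere dense. By the Baire category theorem, some $x_*\in X$ avoids all these countably many boundaries. Thus, $x_*\in\cl(W_{C,D})$ implies $x_*\in W_{C,D}$.

Let $T$ be the set of pairs $(r,x)\in S\times X$ such that $x\in\cl(W_{C,D})$ for all $C\in r$ and all $D\in p\cup p'$. For fixed $C$ and $D$, the condition ``$C\in r$ and $x\notin\cl(W_{C,D})$'' is open, so $T$ is closed.

The set $T$ contains the pair $(r,x):=(\lim_\V g_js_0,\lim_\V x_j)$. Indeed, if $C\in r$ and $D\in p$, then $g_j\in C$ and $D\in g_jx_j$ for $\V$-almost all $j$. For these $j$ we have $x_j\in W_{C,D}$, and so $x\in\cl(W_{C,D})$. For $D\in p'$, use $g'_j$ and $x'_j$ instead.

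For $k\in G$, we have $kW_{C,D}=W_{Ck^{-1},D}$. So $T$ is invariant under the map $(r,x)\mapsto(rk^{-1},kx)$, where $rk^{-1}:=\{Ck^{-1}:C\in r\}\in S$. Hence, the projection of $T$ to $X$ is non-empty, closed and $G$-invariant. By minimality, it is all of $X$.

Choose $r_*$ with $(r_*,x_*)\in T$. Then $x_*\in W_{C,D}$ for all $C\in r_*$ and $D\in p\cup p'$. So the sets
$$\{g\in C:D\in gx_*\},\qquad C\in r_*,\ D\in p,$$
are non-empty, and their family is closed under finite intersections. An ultrafilter $\sigma$ containing them satisfies $\sigma s_0=r_*$ and $\sigma x_*=p$. In the same way, we get $\sigma'$ with $\sigma's_0=r_*$ and $\sigma'x_*=p'$. We conclude by Remark \ref{remark: R}(i).
\end{proof}

\begin{thm}\label{theorem: main}
Assume that $\B$ is countable (e.g. $M$ and $\Delta$ are countable). Let $X$ be a minimal subflow of $S$, let $p,q\in X$, and let $\alpha\models p$ and $\beta\models q$. Then:
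\begin{enumerate}
\item $\frac12\left(\|\alpha\beta^{-1}\|-1\right)\leq d(p,q)\leq3\|\alpha\beta^{-1}\|+2$;
\item $F(\alpha,\beta)$ holds if and only if $\alpha\beta^{-1}\in\Gooo$;
\item $\bar F(\alpha,\beta)$ holds if and only if $\alpha\beta^{-1}\in\Goo$.
\end{enumerate}
For (3), it is enough to assume $(\dagger)$.
\end{thm}

\begin{proof}
The image of $X$ in $\Ua$ is a minimal left ideal. By Theorem \ref{theorem: Ellis group}, $\hat\theta$ is injective on it, which gives (3). Item (2) follows from (1), and the first inequality in (1) is Remark \ref{remark: R}(iii). It remains to show that if $\|\alpha\beta^{-1}\|=n<\infty$, then $d(p,q)\leq 3n+2$.

Write $\alpha=c_n\cdots c_1\beta$, where $c_i=k_ia_i{a'_i}^{-1}k_i^{-1}$ and $a_i\equiv_\Delta a'_i$. Put $\gamma_0:=\beta$, $\gamma_i:=c_i\gamma_{i-1}$ and $b_i:={a'_i}^{-1}k_i^{-1}\gamma_{i-1}$. Then $\gamma_n=\alpha$, and
\begin{equation}\label{eq: gamma}
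\gamma_{i-1}=k_ia'_ib_i,\qquad\gamma_i=k_ia_ib_i.
\end{equation}

Let $\bar c$ be a tuple, say of length $m$, listing $\beta$ and all $k_i,a_i,a'_i$. Let $\Lambda$ be the subgroup of $G^*$ generated by $\bar c$. Choose an ultrafilter $\V$ on $J:=G^m$ containing all definable subsets of $G^m$ which belong to $\tp(\bar c/M)$. For $c\in\Lambda$, pick a group word $w$ with $c=w(\bar c)$, and put $c(j):=w(j)\in G$ for $j\in J$. Any equation between words which holds for $\bar c$ holds for $\V$-almost all $j$. In particular, for $c,b\in\Lambda$ we have $(cb)(j)=c(j)b(j)$ for almost all $j$. Let $\sigma_c\in\beta G$ be the image of $\V$ under $j\mapsto c(j)$. Then $\sigma_cs_0=\tp_\Delta(c/M)$.

Next, we choose a base point in $X$. The set $\{\sigma\in\beta G:\sigma s_0\in X\}$ is a non-empty closed left ideal, so it contains an idempotent $\epsilon$. Put $x_0:=\epsilon s_0\in X$, and note that $\epsilon x_0=x_0$. By minimality, $p=\rho x_0$ for some $\rho\in\beta G$. Then $(\rho\epsilon)s_0=p=\sigma_\alpha s_0$ and $(\rho\epsilon)x_0=p$. Applying Remark \ref{remark: R}(i) with $r=x_0$, and arguing in the same way for $q$, we get
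\begin{equation}\label{eq: ends}
p\mathrel{R}\sigma_\alpha x_0\quad\mbox{and}\quad q\mathrel{R}\sigma_\beta x_0.
\end{equation}

For $b,c,c'\in\Lambda$, Lemma \ref{lemma: Baire} gives two kinds of edges:
\begin{gather}
\sigma_{cb}x_0\mathrel{R}\sigma_c\sigma_bx_0,\label{eq: edge 1}\\
\sigma_{cb}x_0\mathrel{R}\sigma_{c'b}x_0\quad\mbox{if }c\equiv_\Delta c'.\label{eq: edge 2}
\end{gather}
For (\ref{eq: edge 1}), take $g_j=g'_j=c(j)$, $x_j=b(j)x_0$ and $x'_j=\sigma_bx_0$. For (\ref{eq: edge 2}), take $g_j=c(j)$, $g'_j=c'(j)$ and $x_j=x'_j=b(j)x_0$.

Using (\ref{eq: gamma}), we obtain for $i=1,\dots,n$ the path
$$\sigma_{\gamma_{i-1}}x_0\ \mathrel{R}\ \sigma_{k_i}\sigma_{a'_ib_i}x_0\ \mathrel{R}\ \sigma_{k_i}\sigma_{a_ib_i}x_0\ \mathrel{R}\ \sigma_{\gamma_i}x_0.$$
The outer edges are instances of (\ref{eq: edge 1}). The middle one comes from (\ref{eq: edge 2}) and Remark \ref{remark: R}(ii). So $d(\sigma_\beta x_0,\sigma_\alpha x_0)\leq3n$, and (\ref{eq: ends}) gives $d(p,q)\leq3n+2$.
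\end{proof}

\begin{cor}\label{corollary: equivalences}
Assume that $\B$ is countable. Let $X$ be a minimal subflow of $S$, and let $X^*$ be the set of realizations of types from $X$. The natural maps $X^*/F\to G^*/\Gooo$ and $X^*/\bar F\to G^*/\Goo$ are bijections, and the following are equivalent.
\begin{enumerate}
\item $\Gooo=\Goo$.
\item $F$ and $\bar F$ agree on $X^*$.
\item The finite values of $d$ on $X\times X$ are bounded.
\end{enumerate}
\end{cor}

\begin{proof}
Fix $b\in X^*$. For $a\in G^*$, choose $a'\equiv_Ma$ with $\tp(a'/M,b)$ finitely satisfiable in $M$. Then $a'b\in X^*$ by (\ref{eq: approx}), and $a'b\in\Gooo ab$. So $X^*$ meets every coset of $\Gooo$. Together with Theorem \ref{theorem: main}, this gives both bijections, and hence the equivalence of (1) and (2).

If (1) holds, then $\Gooo=P^n$ for some $n$, by Fact \ref{fact: Newelski}. So (3) follows from Theorem \ref{theorem: main}(1). Conversely, let $n$ be a bound as in (3), and let $a\in\Gooo$. For $a'$ as above, $\|a'\|=\|a\|<\infty$. By Theorem \ref{theorem: main}(1), the types of $a'b$ and $b$ are at finite distance, hence at distance at most $n$, and so $\|a\|\leq2n+1$. Thus $\Gooo=P^{2n+1}$ is type-definable over $M$, and (1) follows from Fact \ref{fact: Kr}(ii).
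\end{proof}

We can now settle the test case proposed after Problem 4.11 in \cite{Kr}.

\begin{ex}\label{example: cover}
Work in the definable context. Let $M:=((\mathbb Z,+,1),(K,+,\cdot))$, where $K$ is the field of real algebraic numbers. Let $G$ be the central extension of $\SL_2(K)$ by $\mathbb Z$ given by the definable cocycle of the universal cover of $\SL_2(\mathbb R)$. Conversano and Pillay \cite{CoPi} proved that ${G^*}^{000}_M\ne{G^*}^{00}_M=G^*$.

By Theorem \ref{theorem: Ellis group}, every definable $G$-flow has a fixed point, and the Ellis group of $\Ua$ is trivial. So the Ellis group has no epimorphism onto $G^*/{G^*}^{000}_M$, which answers \cite[Problem 4.11(3)]{Kr} negatively over a countable model. By Corollary \ref{corollary: equivalences}, $F\ne\bar F$, and $F$ is not generated by $F_0$ in finitely many steps.
\end{ex}

\section{On the limits of these descriptions}\label{section: limits}

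We begin by showing that one cannot allow $2^{\aleph_0}$ traces in $(\dagger_1)$, nor weaken $(\dagger_2)$ to $\omega$-saturation. The flow used is a version over $\F_3$ of the classical distal skew product.

\begin{ex}\label{example: quadratic}
Let $W:=\F_3^{\N}$, and let $G$ be the subspace of finitely supported sequences, with standard basis $(e_i)$. For $v\in G$ and $w\in W$, put $\langle v,w\rangle:=\sum_iv_iw_i$. Let $M$ be the group $W$ with predicates for $G$ and for the three level sets of this form. We work in the definable context.

First, we check that the isomorphisms between finite subspaces of $M$ form a back-and-forth system. It suffices to verify two extension properties for a finite subspace $A$.
\begin{itemize}
\item Every linear functional on $A\cap G$ is induced by some $w\notin G+A$. This holds because it is induced by $2^{\aleph_0}$ vectors, while $G+A$ is countable.
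\item Every linear functional on $A$ is induced by some $v\in G\setminus A$ with any prescribed value of $\langle v,v\rangle$. To see this, take $v_0\in G$ inducing it, and an infinite set of coordinates on which each vector of $A+\F_3v_0$ is constant. Add to $v_0$ a vector supported on this set, with $m$ entries $1$ and $m$ entries $-1$. This preserves the functional and adds $2m$ to $\langle v_0,v_0\rangle$, so each value is attained by infinitely many vectors.
\end{itemize}
It follows that for each $n$ there are only finitely many $n$-types over $\emptyset$. So the theory is $\omega$-categorical, and $M$ is an $\omega$-saturated model of size $2^{\aleph_0}$.

Let $G$ act on the compact space $Z:=\F_3\times W$ by
$$v(c,w):=(c+2\langle v,w\rangle+\langle v,v\rangle,\ w+v).$$
Each coordinate of the right side is a definable function of $v$, so this flow is definable. For $a\in G^*$, put $\bar a:=(\langle a,e_i\rangle)_i\in W$. Then
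$$a\bullet(c,w)=(c+2\langle a,w\rangle+\langle a,a\rangle,\ w+\bar a).$$
Let $z:=(0,0)$, and let $(a,b)$ realize a limit of the types over $M$ of the pairs $(e_n+e_{n+1}+e_{n+2},\ e_n+e_{n+1}-e_{n+2})$. Then $a,b\in H_z$, but $\langle a+b,a+b\rangle=2$. So $H_z$ is not a group, and the conclusion of Theorem \ref{theorem: structure} fails.

Each map $y\mapsto a\bullet y$ is a permutation of $Z$. By Fact \ref{fact: Kr}(i) and (\ref{eq: coheir}), sending $[a]$ to this permutation is a well-defined semigroup homomorphism. It maps idempotents to the identity, so the Ellis group $u\M=u*\Ua*u$ has the same image as $\Ua$. Put $\mathbf 1:=(1,1,\dots)$. By compactness, there are $a,b\in G^*$ with $\bar a=0$, $\langle a,\mathbf 1\rangle=1$ and $\bar b=\mathbf 1$. The first coordinates of $a\bullet(b\bullet z)$ and $b\bullet(a\bullet z)$ differ by $2$. So the Ellis group is not abelian, and the conclusion of Theorem \ref{theorem: Ellis group} fails as well.
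\end{ex}

The next example shows that the two types in Theorem \ref{theorem: main} must come from the same minimal subflow.

\begin{ex}\label{example: ordered}
Work in the definable context, with $M=G$ a non-trivial divisible ordered abelian group. The types $p_+$ and $p_-$ at $\pm\infty$ are fixed points of $S$. If $a$ realizes one of them, then so does $2a$. Hence all their realizations lie in ${G^*}^{000}_M$.

For $M=(\Q,+,<)$, the ambit $([-\infty,+\infty],0)$ is definable and separates $p_+$ from $p_-$. So these types are not $E$-related.

Now, let $M=(\Q[t],+,<)$, ordered by the sign of the leading coefficient. We claim that $p_+$ is $R$-related only to itself. Suppose $\sigma r=p_+$ and $\sigma s_0=\sigma's_0$. If $r$ is $p_+$ or $p_-$, then $\sigma'r=r=\sigma r$. Otherwise, $r$ is bounded, so $\sigma's_0=\sigma s_0=p_+$, and again $\sigma'r=p_+$.

On the other hand, $(p_-,p_+)\in\cl(R)$. Indeed, let $C_n$ be the convex subgroup of polynomials of degree at most $n$, and let $A_n:=\{g:g>C_n\}$. Choose an ultrafilter $\sigma$ containing all non-empty final segments of $C_n$, and an ultrafilter $\sigma'$ containing all non-empty initial segments of $A_n$. By quantifier elimination, $\sigma s_0$ and $\sigma's_0$ are both the type of the cut between $C_n$ and $A_n$. Let $-b$ realize this type, and put $r:=\tp(b/M)$. Then $g+b<-t^n$ for $g\in C_n$, and $g+b>t^n$ for $g\in A_n$. So the $R$-related types $\sigma r$ and $\sigma'r$ contain $x<-t^n$ and $x>t^n$, respectively.

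Thus $R$ is not closed, so $F_0$ is not type-definable. Also $F\neq\bar F$.
\end{ex}

By Examples \ref{example: cover} and \ref{example: ordered}, all three parts of \cite[Question 3.9]{Kr} have negative answers, already in the definable context over countable models. In the local context, much more is true.

\begin{thm}\label{theorem: universality}
Let $K$ be a non-empty, zero-dimensional, compact metrizable space, and let $\Gamma\subseteq K^2$ be analytic, reflexive and symmetric. Then there are countable $M$ and $\Delta$, with $G$ abelian, and continuous maps $\iota\colon K\to S$ and $\pi\colon S\to K$ such that
$$\pi\circ\iota=\id_K,\qquad(\iota\times\iota)[\Gamma]\subseteq R,\qquad(\pi\times\pi)[R]\subseteq\Gamma.$$
\end{thm}

\begin{proof}
Fix a continuous surjection $(\gamma_0,\gamma_1)\colon\N^\N\to\Gamma$ and a point $k_*\in K$. For a finite sequence $\eta\in\N^{<\N}$, let $\gamma_i(\eta)$ be the value of $\gamma_i$ at $\eta$ extended by zeros. Let $G$ be the $\F_2$-vector space whose basis is the disjoint union of
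$$A:=\{a_{\eta,i}:\eta\in\N^{<\N},\ i\in\{0,1\}\}\quad\mbox{and}\quad B:=\{b_\nu:\nu\in\N^{<\N}\}.$$
Define $c\colon G\to K$ by
$$c(a_{\eta,i}):=\gamma_0(\eta),\qquad c(a_{\eta,i}+b_\nu):=\begin{cases}\gamma_i(\eta)&\mbox{if }\eta\subseteq\nu,\\ \gamma_0(\eta)&\mbox{otherwise,}\end{cases}$$
and let $c$ be equal to $k_*$ outside $A\cup(A+B)$. Let $M$ be $(G,+)$ with predicates for $G$, $\{0\}$, $A$, $B$, $A+B$, and $c^{-1}[O]$ for all clopen $O\subseteq K$. Let $\Delta$ consist of the formulas $Q(y+x+z)$ for these predicates $Q$. So $\B$ is generated by their translates.

The map $c$ induces a continuous map $\pi\colon S\to K$. For $x\in G^*$, we write $c(x):=\pi(\tp_\Delta(x/M))$. The set $A^*\cup B^*$ is linearly independent, and $c=k_*$ outside $A^*\cup(A^*+B^*)$. Below, $a$ always denotes an element of $A^*\setminus A$, and $b$ an element of $B^*\setminus B$. Put $Y:=\{0\}\cup A^*\cup B^*\cup(A^*+B^*)$. For $g\in G$, linear independence gives the following.
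\begin{enumerate}
\item[(a)] $g+a+b\in Y$ only for $g=0$. Hence $\tp_\Delta(a+b/M)$ is determined by $c(a+b)$.
\item[(b)] $g+a\in Y$ exactly when $g\in\{0\}\cup B$. For $g\in B$, we have $c(g+a)=c(a)$, because this equality holds with $a$ replaced by any element of $A$ outside a finite set. Hence $\tp_\Delta(a/M)$ is determined by $c(a)$.
\end{enumerate}
The sums $a+b$ form a type-definable set, so the set $S'$ of their $\Delta$-types is closed. By (a), $\pi$ is injective on $S'$.

Let $\xi\in\N^\N$, and fix a non-principal ultrafilter on $\N$. Let $\sigma_i$ be its image under $n\mapsto a_{\xi|n,i}$, and let $r$ be the limit of $\tp_\Delta(b_{\xi|m}/M)$ along it. For $i=0,1$, the type $\sigma_is_0$ is realized by some $a$ with $c(a)=\gamma_0(\xi)$. So $\sigma_0s_0=\sigma_1s_0$ by (b), and hence $\sigma_0r\mathrel{R}\sigma_1r$. By (\ref{eq: approx}), $\sigma_ir\in S'$. Moreover,
$$\pi(\sigma_ir)=\lim_n\lim_mc(a_{\xi|n,i}+b_{\xi|m})=\gamma_i(\xi).$$
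As $\Gamma$ is reflexive, $\pi|_{S'}$ is onto $K$, so it is a homeomorphism. Let $\iota$ be its inverse. We have just shown that $(\iota\times\iota)[\Gamma]\subseteq R$.

For the last inclusion, let $r\in S$, $x\models r$ and $\sigma s_0=\sigma's_0$. Put $\phi(g):=c(g+x)$, so that $\pi(\sigma r)=\lim_\sigma\phi$ and $\pi(\sigma'r)=\lim_{\sigma'}\phi$. Since $\Gamma$ is reflexive, we may assume that these limits differ. Then $\phi$ is not a $\Delta$-definable map. In particular, it is not constant, so $G+x$ meets $Y$. Translating $x$, $\sigma$ and $\sigma'$ by the same element of $G$, we may assume that $x$ has one of the forms $0$, $a+b$, $a$, $b$. In the first three cases, $\phi$ is $\Delta$-definable: it is $c$, or is constant outside $\{0\}$, or is constant on $\{0\}\cup B$ and on its complement. So $x=b$.

Write $r=\lim_\V\tp_\Delta(b_\nu/M)$ for an ultrafilter $\V$ on $\N^{<\N}$. The set $C$ of those $\eta$ which are initial segments of $\V$-almost all $\nu$ is a chain. Put $A':=\{a_{\eta,1}:\eta\in C\}$. Then $\phi=k_*$ outside $A$, $\phi=c$ on $A\setminus A'$, and $\phi(a_{\eta,1})=\gamma_1(\eta)$ for $\eta\in C$.

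The ultrafilters $\sigma$ and $\sigma'$ agree on $\B$, so $\lim_\sigma c=\lim_{\sigma'}c$. Since the limits of $\phi$ differ, both ultrafilters are non-principal, both contain $A$, and at least one of them, say $\sigma$, contains $A'$. So $C$ is infinite, and its union is some $\xi\in\N^\N$. Then $\lim_\sigma\phi=\gamma_1(\xi)$ and $\lim_\sigma c=\gamma_0(\xi)$. We have $A'\notin\sigma'$, for otherwise $\lim_{\sigma'}\phi$ would also be $\gamma_1(\xi)$. Therefore, $\lim_{\sigma'}\phi=\lim_{\sigma'}c=\gamma_0(\xi)$, and the pair of limits lies in $\Gamma$.
\end{proof}

For a reflexive, symmetric relation $\Gamma$ on a compact space, let $\Gamma^{(1)}$ be its transitive closure. Let $\Gamma^{(\lambda+1)}$ be the transitive closure of $\cl(\Gamma^{(\lambda)})$, and take unions at limit ordinals. (Barbieri and Garc\'ia-Ramos \cite{BaGa} studied such a hierarchy for entropy pairs.) The sequence $R^{(\lambda)}$ starts with the relation induced by $F$ and stabilizes at $E$.

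\begin{cor}
i) There are countable $M$ and $\Delta$ for which neither $R$ nor $R^{(1)}$ is Borel.\\
ii) For each countable ordinal $\lambda\geq1$, there are countable $M$ and $\Delta$ with $R^{(\lambda)}\ne E$.
\end{cor}

\begin{proof}
A continuous homomorphism of graphs preserves each stage of the hierarchy. So, in Theorem \ref{theorem: universality}, the preimages of $R$ and $R^{(\lambda)}$ under $\iota\times\iota$ are $\Gamma$ and $\Gamma^{(\lambda)}$. For (i), let $\Gamma$ be an analytic, non-Borel equivalence relation on the Cantor set.

For (ii), let $K$ be the ordinal interval $[0,\omega^\lambda]$, and let $\Gamma$ relate equal or consecutive ordinals. Let $\sim_\kappa$ be the equivalence relation whose classes are the traces on $K$ of the intervals $[\omega^\kappa\zeta,\omega^\kappa(\zeta+1))$. A convergent sequence of $\sim_\kappa$-related pairs has a subsequence along which $\zeta$ is constant or strictly increasing. In the first case, its limit belongs to $\sim_{\kappa+1}$; in the second, it lies on the diagonal. By induction, $\Gamma^{(\kappa)}$ is contained in $\sim_\kappa$. Hence $(\iota(0),\iota(\omega^\lambda))\notin R^{(\lambda)}$.

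On the other hand, $(\iota\times\iota)^{-1}[E]$ is a closed equivalence relation containing $\Gamma$. By transfinite induction, it relates $0$ to every point of $K$. So $(\iota(0),\iota(\omega^\lambda))\in E$.
\end{proof}

Countability enters the proof of Theorem \ref{theorem: main}(1) only through Lemma \ref{lemma: Baire}. We have not been able to replace it by $(\dagger)$.

\begin{ques}
Do items (1) and (2) of Theorem \ref{theorem: main} hold when $M$ is $\omega_1$-saturated?
\end{ques}

\end{document}
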